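\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\defn\textbf
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\cat}{{}^\frown}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Positive Borel sets and $F_{\sigma\delta}$ ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an $F_{\sigma\delta}$ ideal on $\omega$ which is not a countable intersection of hereditary $F_\sigma$ sets. This gives a negative answer to Farah's question of whether every $F_{\sigma\delta}$ ideal is determined by countably many closed approximations. More strongly, for every countable ordinal $\alpha$ there is a tall $F_{\sigma\delta}$ ideal which cannot be built from hereditary open and closed sets in fewer than $\alpha$ rounds of countable unions and intersections. It follows that no Borel ideal is universal for the $F_{\sigma\delta}$ ideals, and that they have no representation of the kind given by Mazur for $F_\sigma$ ideals and by Solecki for analytic P-ideals. We also show that every weakly Farah ideal is Farah, and that monotone differences of two $F_\sigma$ sets have unbounded positive Borel rank.

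The lower bounds come from a boundedness theorem for positive Borel sets. By a cardinal collapse, they extend to all ordinals in the setting of Chen's positive $\infty$-Borel sets in locales.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper applies the theory of \emph{positive Borel sets} to a structural problem about \emph{Borel ideals}. Both subjects concern subsets of the Cantor space $\Pow(\omega)$ which respect the inclusion order.

A family of sets is \defn{hereditary} if it is closed under subsets, and \defn{monotone} if it is closed under supersets. An \defn{ideal} on $\omega$ is a hereditary family which is closed under finite unions, contains the finite sets, and does not contain $\omega$. It is \defn{tall} if every infinite set has an infinite subset in the ideal. Many of the ideals met in analysis are $F_{\sigma\delta}$, for instance the density zero ideal and the ideal of nowhere dense sets of rationals. See \cite{Hru} for a survey.

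The \defn{positive Borel sets} are generated from the sets $\{X \mid n \in X\}$ by countable unions and intersections, without complements. They form a hierarchy of classes $\Sigma^+_\xi, \Pi^+_\xi$, beginning with the monotone open and closed sets. The first level at which a set appears is its \defn{positive rank}. By the positive rank of a hereditary set we mean that of its complement.

The known structure theory of simple ideals can be read as saying that their positive rank equals their Borel rank. The relevant results are as follows.
\begin{itemize}

\item
Dyck \cite{Dyc} (see \cite[28.11]{Kec}) proved that every monotone Borel set is positive. Thus every Borel ideal has a countable positive rank. Chen \cite{Chen} extended this theorem to the $\infty$-Borel sets of a locale, where unions and intersections of any size are allowed.

\item
Monotone $F_\sigma$ and $G_\delta$ sets lie in $\Sigma^+_2$ and $\Pi^+_2$ respectively; see Cenzer \cite{Cen}. Dougherty \cite{Dou} showed that the corresponding statement about monotone sets fails at the finite levels $n \ge 3$. There is a similar gap between monotone and positive definitions over finite structures \cite{AG}.

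\item
Mazur \cite{Maz} represented each $F_\sigma$ ideal, and Solecki \cite{Sol} each analytic P-ideal, by a lower semicontinuous submeasure. Each of these two classes contains a universal ideal, whose restrictions give all members of the class up to isomorphism \cite{HMuniv}.

\item
Farah \cite{Far} proved lifting theorems, under forcing axioms, for quotients by ideals which are determined by countably many closed hereditary approximations. In the form now standard, $\I$ is a \defn{Farah ideal} if there are hereditary compact sets $K_n$ such that
\[
\I = \{A \mid \forall n\, \exists m\, (A \setminus m \in K_n)\}.
\]
The $F_\sigma$ ideals, the analytic P-ideals and the nowhere dense ideal are all Farah, and every Farah ideal is $F_{\sigma\delta}$. Farah asked whether every $F_{\sigma\delta}$ ideal is determined by closed approximations.

\item
Hru\v{s}\'ak and Meza-Alc\'antara \cite{HMgame} call an ideal \defn{weakly Farah} if it is a countable intersection of hereditary $F_\sigma$ sets. This says exactly that its complement is in $\Sigma^+_3$. They divide Farah's question in two: is every $F_{\sigma\delta}$ ideal weakly Farah, and is every weakly Farah ideal Farah?

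\end{itemize}

We know of no earlier answer to these questions. Nor do we know of an earlier result excluding a countable bound on the positive ranks of monotone sets of a fixed Borel class. We answer both questions, and show that there is no such bound even for $F_{\sigma\delta}$ ideals.

\subsection{Overview of results on ideals}

Our main result is the following (Theorem~\ref{thm:ideal} and Corollary~\ref{cor:tall}).

\begin{theorem}[$F_{\sigma\delta}$ ideals of large positive rank]
\label{thm:intro-main}
For every $\alpha < \omega_1$ there is a tall $F_{\sigma\delta}$ ideal of positive rank at least $\alpha$. In particular, there is a tall $F_{\sigma\delta}$ ideal which is not weakly Farah, and hence not Farah.
\end{theorem}

The Borel class cannot be lowered to $F_\sigma$, by the results recalled above. The other half of Farah's question has a positive answer, by a short Baire category argument (Proposition~\ref{prop:farah}).

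\begin{theorem}
Every weakly Farah ideal is Farah.
\end{theorem}

One might hope to repair Farah's presentation by choosing a more generous one. The unboundedness in Theorem~\ref{thm:intro-main} rules this out (Corollary~\ref{cor:universal}).

\begin{theorem}[no representation theorem]
\label{thm:intro-universal}
\leavevmode
\begin{enumerate}
\item[(a)] There are no Borel $B \subseteq 2^\omega \times \Pow(\omega)$ and analytic $Z \subseteq 2^\omega$ such that the sections $B_z$, for $z \in Z$, are all hereditary and include every $F_{\sigma\delta}$ ideal.
\item[(b)] There is no Borel ideal of which every $F_{\sigma\delta}$ ideal is a preimage under an order-preserving continuous map $\Pow(\omega) \to \Pow(\omega)$. In particular, no Borel ideal is universal for the $F_{\sigma\delta}$ ideals under restriction or under Rudin--Keisler reduction.
\end{enumerate}
\end{theorem}

The theorems of Mazur and Solecki give families as in (a) for their respective classes, with $z$ ranging over codes for submeasures.

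\subsection{Overview of results on positive sets}

Our argument resembles the one by which Chen \cite[\S\S4.3--4.4]{Chen} shows that a continuous map of locales need not have an $\infty$-Borel image. A Borel definition of ill-foundedness would have a rank, and by boundedness it would be defeated by well-founded objects of larger rank. A cardinal collapse then makes objects of every ordinal rank available.

We work inside the positive hierarchy. The new point is that a positive definition is defeated by well-founded objects of a very special shape, which we call \defn{brooms}. For a countably infinite ordinal $\alpha$, we prove (Theorem~\ref{thm:broom}):

\begin{theorem}[positive boundedness]
Let $P \subseteq \Pow(\alpha^{<\omega})$ be a monotone Borel set of positive rank less than $\alpha$. If $P$ contains every infinite chain of the tree $\alpha^{<\omega}$, then $P$ contains a broom.
\end{theorem}

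All brooms lie in one compact hereditary set, on which ``containing no infinite chain'' is an $F_{\sigma\delta}$ condition whatever the size of $\alpha$. This yields the ideals of Theorem~\ref{thm:intro-main}. If closure under unions is not required, then the Borel class can be lowered further (Theorem~\ref{thm:difference}).

\begin{theorem}
For every $\alpha < \omega_1$ there is a monotone set of positive rank at least $\alpha$ which is the intersection of an $F_\sigma$ set and a $G_\delta$ set.
\end{theorem}

Thus the agreement of the two ranks on $F_\sigma$ and $G_\delta$ sets fails, without any bound, at the next level of the difference hierarchy. Finally, the collapse gives the localic form of the result (Theorem~\ref{thm:locale}); here $\mathbb{S}$ is the Sierpi\'nski space.

\begin{theorem}
For every infinite ordinal $\alpha$, the locale $\mathbb{S}^{\alpha^{<\omega}}$ has a positive $\infty$-Borel set of class $\infty\Sigma^0_3$ which has no positive definition of depth less than $\alpha$, even using unions and intersections of arbitrary size.
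\end{theorem}

Our brooms, and the Baire category induction which produces them, are close relatives of the sets used by Talagrand \cite{Tal} to construct an $F_{\sigma\delta}$ space which is not absolutely $F_{\sigma\delta}$. Kova\v{r}\'ik \cite{Kov} studied their transfinite versions, under the same name. The use of decreasing ordinal labels to make a family compact is also standard, as in the Schreier families.

\subsection{Future directions}

Our examples show that the method of closed approximations does not apply directly to all $F_{\sigma\delta}$ ideals. They do not show that Farah's lifting theorems fail for any ideal, and we leave that question open.

The ideals of Section~\ref{sec:split} are contained in $F_\sigma$ ideals. We do not know whether every $F_{\sigma\delta}$ ideal is contained in a Farah ideal, or whether some Borel ideal lies above all $F_{\sigma\delta}$ ideals in the Kat\v{e}tov order. We also have not determined exactly which positive ranks occur among $F_{\sigma\delta}$ ideals.

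\subsection{Structure of paper}

Section~\ref{sec:pos} treats monotone sets in general and proves the boundedness theorem. Section~\ref{sec:ideals} contains the results on ideals. These two sections use only classical descriptive set theory, for which we refer to \cite{Kec}. Section~\ref{sec:loc} passes to locales, and assumes familiarity with forcing.

\section{Positive Borel sets}
\label{sec:pos}

In Sections~\ref{sec:classes} and~\ref{sec:sep} we set up the positive hierarchy and record the upper bounds that come from separation. Section~\ref{sec:brooms} proves the lower bound on which the paper rests, and Section~\ref{sec:diff} gives its first application.

\subsection{The main classes}
\label{sec:classes}

Let $D$ be a countably infinite set, and give $\Pow(D)$ the Cantor topology. Let $\Sigma^+_1$ be the class of monotone open sets, and $\Pi^+_1$ the class of monotone closed sets. For $2 \le \xi < \omega_1$, let $\Sigma^+_\xi$ consist of the countable unions of sets in $\bigcup_{\eta < \xi} \Pi^+_\eta$, and let $\Pi^+_\xi$ consist of the countable intersections of sets in $\bigcup_{\eta < \xi} \Sigma^+_\eta$. The \defn{positive rank} of a monotone set $P$ is the least $\xi$ with $P \in \Sigma^+_\xi \cup \Pi^+_\xi$.

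\begin{convention}
The positive rank of a hereditary set is that of its complement. Ideals on any countably infinite set are regarded as ideals on $\omega$ via a bijection, which affects none of the notions considered here.
\end{convention}

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Every $\Sigma^+_1$ set is a countable union, and every $\Pi^+_1$ set is a countable intersection, of monotone clopen sets. The classes $\Sigma^+_\xi, \Pi^+_\xi$ increase with $\xi$, and their union is the class of positive Borel sets.
\item[(b)] Each class is closed under preimages by order-preserving continuous maps $\Pow(D) \to \Pow(E)$.
\item[(c)] Every hereditary (resp., monotone) $F_\sigma$ set is a countable union of hereditary (resp., monotone) compact sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A monotone open set $P$ is the union of the sets $\{X \mid F \subseteq X\}$ for finite $F \in P$. A monotone closed set $P$ is the intersection of the sets $\{X \mid X \cap F \ne \emptyset\}$ for finite $F$ with $D \setminus F \notin P$. The remaining assertions follow by induction, as for the Borel hierarchy.

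(b) is clear at level $1$, and follows by induction at the other levels.

(c) The downward or upward closure of a compact set is compact, being a projection of a closed subset of $\Pow(D)^2$.
\end{proof}

It will be convenient to count a union and an intersection as a single step. A set has \defn{depth $0$} if it is in $\Sigma^+_1$. For $\beta > 0$, a set has \defn{depth $\le \beta$} if it can be written as
\[
\bigcup_{m < \omega} \bigcap_{k < \omega} P_{m,k},
\]
where each $P_{m,k}$ has depth $\le \beta'$ for some $\beta' < \beta$. All such sets are monotone and Borel.

\begin{lemma}
\label{lem:depth}
Every set in $\Sigma^+_\xi \cup \Pi^+_\xi$ has depth $\le \xi$. Every set in $\Sigma^+_3$ has depth $\le 1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(a), a set in $\Pi^+_1$ or $\Pi^+_2$ is a countable intersection of sets of depth $0$. This gives the second statement, and the first for $\xi \le 3$. For larger $\xi$, a set in $\Sigma^+_\xi \cup \Pi^+_\xi$ is a countable union of countable intersections of sets in $\bigcup_{\eta < \xi} \Sigma^+_\eta$, and we conclude by induction.
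\end{proof}

\subsection{Separation}
\label{sec:sep}

We will use the following ordered form of the Lusin separation theorem; see \cite[28.12]{Kec}, and \cite[\S4.2]{Chen} for a generalization.

\begin{theorem}[Dyck]
\label{thm:dyck}
Let $A_0, A_1 \subseteq \Pow(D)$ be disjoint analytic sets, with $A_1$ monotone. Then some positive Borel set contains $A_1$ and is disjoint from $A_0$.
\end{theorem}

In particular, every monotone or hereditary Borel set has a countable positive rank. The bound is uniform in analytic families:

\begin{corollary}
\label{cor:family}
Let $B \subseteq 2^\omega \times \Pow(\omega)$ be Borel and $Z \subseteq 2^\omega$ be analytic. If $B_z$ is hereditary for every $z \in Z$, then the positive ranks of these sections are bounded below $\omega_1$.
\end{corollary}
\begin{proof}
Identify $2^\omega$ with $\Pow(\omega)$, and $\Pow(\omega)^3$ with $\Pow(3 \times \omega)$. Put
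\begin{align*}
A_1 &:= \{(y_0, y_1, X) \mid \exists z \in Z\, (z \subseteq y_0 \text{ and } \omega \setminus z \subseteq y_1 \text{ and } X \notin B_z)\}, \\
A_0 &:= \{(z, \omega \setminus z, X) \mid z \in Z \text{ and } X \in B_z\}.
\end{align*}
Both sets are analytic, and $A_1$ is monotone. They are disjoint, because $z' \subseteq z$ and $\omega \setminus z' \subseteq \omega \setminus z$ imply $z' = z$. Let $P \in \Sigma^+_\xi$ contain $A_1$ and be disjoint from $A_0$. For $z \in Z$, the complement of $B_z$ is the preimage of $P$ under $X \mapsto (z, \omega \setminus z, X)$, and so is in $\Sigma^+_\xi$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Brooms and boundedness}
\label{sec:brooms}

Until the end of Section~\ref{sec:ideals}, fix a countably infinite ordinal $\alpha$, and let $T := \alpha^{<\omega}$. We call the elements of $T$ \defn{nodes}. We write $|a|$ for the length of a node, $a \preceq b$ if $a$ is an initial segment of $b$, and $a \sqcap b$ for the longest common initial segment. The \defn{label} $h(a) < \alpha$ of a node is its last entry, with $h(\emptyset) := 0$. For $X \subseteq T$ and $u \in T$, put
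\[
X_u := \{a \in X \mid u \preceq a\}.
\]
A \defn{chain} is a set of pairwise comparable nodes. It need not be closed under initial segments.

A \defn{broom} is a set $X = \bigcup_{t \in S} p_t$, where $S \subseteq \omega^{<\omega}$ is a nonempty tree and each $p_t$ is a nonempty finite chain in $T$, with longest node $v_t$, such that:
\begin{itemize}
\item[(B1)] if $t \cat k \in S$, then every node of $p_{t \cat k}$ extends $v_t \cat k$;
\item[(B2)] if $t \cat k \in S$, then $h(v_{t \cat k}) < h(v_t)$;
\item[(B3)] the intervals $[\min_{a \in p_t} |a|,\ |v_t|]$, for $t \in S$, are pairwise disjoint.
\end{itemize}
The \defn{height} of the broom, as so presented, is $h(v_\emptyset)$. Condition (B3) will be used only in Section~\ref{sec:diff}.

\begin{lemma}
\label{lem:broom}
Let $X = \bigcup_{t \in S} p_t$ be a broom, and let $a \in p_s$ and $b \in p_t$.
\begin{enumerate}
\item[(a)] If $s \subsetneq t$, then $a \preceq v_s \prec b$ and $h(v_s) > h(v_t)$.
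\item[(b)] If $s, t$ are incomparable, with longest common initial segment $r$, then $a, b$ are incomparable and $a \sqcap b = v_r$.
\item[(c)] $X$ contains no infinite chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) follows by iterating (B1) and (B2). In (b), the nodes $a, b$ extend $v_r \cat k$ and $v_r \cat k'$ for some $k \ne k'$. By (b), the indices $t$ such that $p_t$ meets a given chain are pairwise comparable. By (a), there are then only finitely many of them, which gives (c).
\end{proof}

Let $\Ch$ be the set of infinite chains in $T$. Identifying each with its increasing enumeration, we regard $\Ch$ as a closed subspace of $T^\omega$, where $T$ is discrete. It is thus a Polish space. For a finite chain $q$, let $N_q \subseteq \Ch$ be the set of infinite chains whose $|q|$ shortest nodes form $q$. These sets are nonempty and form a basis. We say that $q'$ \defn{end-extends} $q$ if $q'$ is obtained from $q$ by adding nodes above the longest node of $q$.

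The inclusion $\Ch \to \Pow(T)$ is continuous, since the first $|a|+1$ nodes of a chain decide whether $a$ belongs to it. So $P \cap \Ch$ has the Baire property in $\Ch$ for every Borel $P \subseteq \Pow(T)$. Write
\[
q \Vdash P \quad :\Longleftrightarrow \quad P \cap N_q \text{ is comeager in } N_q.
\]
This relation is preserved when $q$ is end-extended or $P$ is enlarged.

\begin{lemma}
\label{lem:force}
Let $q$ be a finite chain.
\begin{enumerate}
\item[(a)] If $P$ is open and $q \Vdash P$, then some finite end-extension of $q$ belongs to $P$.
\item[(b)] If the $P_m$ are Borel and $q \Vdash \bigcup_m P_m$, then $q' \Vdash P_m$ for some $m$ and some finite end-extension $q'$ of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the Baire category theorem there is $C \in P \cap N_q$. The finite initial parts of $C$ converge to $C$ in $\Pow(T)$, so all sufficiently long ones are in $P$.

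(b) Some $P_m \cap N_q$ is nonmeager. Having the Baire property, it is comeager in a basic open subset of $N_q$.
\end{proof}

\begin{theorem}[positive boundedness]
\label{thm:broom}
Let $P \subseteq \Pow(T)$ have depth $\le \beta$, where $\beta < \alpha$. If $P \cap \Ch$ is nonmeager in $\Ch$, then $P$ contains a broom of height $\beta$.
\end{theorem}
\begin{proof}
Fix a nonempty finite chain $q_*$ with $q_* \Vdash P$. Enumerate $\omega^{<\omega}$ in order type $\omega$ so that each sequence comes after its proper initial segments. Going through this list, we build a tree $S$ and assign to each $t \in S$:
\begin{itemize}
\item an ordinal $\beta_t \le \beta$ and a set $P_t$ of depth $\le \beta_t$;
\item a finite chain $q_t$, whose longest node $v_t$ has label $\beta_t$.
\end{itemize}
To begin, put $\emptyset \in S$, $\beta_\emptyset := \beta$ and $P_\emptyset := P$. Whether $s \cat k$ belongs to $S$ will be decided at step $s$. If it does, then $\beta_{s \cat k}$ and $P_{s \cat k}$ will be chosen at that step, in such a way that $q_s \Vdash P_{s \cat k}$. Sequences not put into $S$ are skipped.

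At step $t \in S$, we first choose a finite chain $q$ with $q \Vdash P_t$. If $t = \emptyset$, take $q := q_*$. If $t = s \cat k$, choose a node $w \succeq v_s \cat k$ which is longer than every node used at the finitely many earlier steps, and take $q := q_s \cup \{w\}$. There are now two cases.
\begin{itemize}
\item
Suppose $\beta_t = 0$. By Lemma~\ref{lem:force}(a), choose an end-extension $q'$ of $q$ with $q' \in P_t$. Put no successor of $t$ into $S$.

\item
Suppose $\beta_t > 0$. Write $P_t = \bigcup_m \bigcap_k P_{m,k}$ as in the definition of depth. By Lemma~\ref{lem:force}(b), choose $m$ and an end-extension $q'$ of $q$ with $q' \Vdash \bigcap_k P_{m,k}$. For every $k$, put $t \cat k$ into $S$, let $P_{t \cat k} := P_{m,k}$, and choose $\beta_{t \cat k} < \beta_t$ such that this set has depth $\le \beta_{t \cat k}$.
\end{itemize}
In both cases, let $v_t$ be the longest node of $q'$ followed by the entry $\beta_t$, and let $q_t := q' \cup \{v_t\}$. In the first case $q_t \in P_t$, by monotonicity. In the second case $q_t \Vdash P_{t \cat k}$ for all $k$, as promised, and
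\begin{equation}
\label{eq:meet}
\bigcap_k P_{t \cat k} \subseteq P_t.
\end{equation}

Put $p_\emptyset := q_\emptyset$ and $p_{s \cat k} := q_{s \cat k} \setminus q_s$, and let $X := \bigcup_{t \in S} p_t = \bigcup_{t \in S} q_t$. The choice of $w$ gives (B1) and (B3), and $h(v_t) = \beta_t$ gives (B2). So $X$ is a broom of height $\beta$.

We show that $X \in P_t$ for all $t \in S$, by induction on $\beta_t$. If $\beta_t = 0$, then $X \supseteq q_t \in P_t$ and $P_t$ is monotone. If $\beta_t > 0$, then $X \in P_{t \cat k}$ for all $k$ by the induction hypothesis, so $X \in P_t$ by \eqref{eq:meet}. In particular, $X \in P$.
\end{proof}

\begin{corollary}
\label{cor:broom}
Let $P \subseteq \Pow(T)$ be a monotone Borel set which contains every infinite chain and no broom. Then $P$ does not have depth $\le \beta$ for any $\beta < \alpha$. Hence $P \notin \Sigma^+_3$, and $P$ has positive rank at least $\alpha$.
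\end{corollary}
\begin{proof}
By Theorem~\ref{thm:broom} and Lemma~\ref{lem:depth}.
\end{proof}

\subsection{Differences of $F_\sigma$ sets}
\label{sec:diff}

It remains to find sets of low Borel class to which Corollary~\ref{cor:broom} applies. We begin with the lowest class.

For $X \subseteq T$, call a pair $a \prec c$ of nodes of $X$ \defn{interrupted} in $X$ if there is $b \in X$ with $|a| \le |b| \le |c|$ and $b \not\preceq c$. Let $\mathcal{L}$ be the family of all $X \subseteq T$ with the following property:
\begin{quote}
whenever $a_0 \prec \dots \prec a_n$ are in $X$ and each pair $a_i \prec a_{i+1}$ is interrupted in $X$, there are nodes $w_0, \dots, w_{n-1} \in T$ with $a_i \preceq w_i \prec a_{i+1}$ and $h(w_0) > \dots > h(w_{n-1})$.
\end{quote}
A failure of this property is witnessed by a finite subset of $X$, and persists in supersets. So $\mathcal{L}$ is closed and hereditary.

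\begin{lemma}
\label{lem:interrupt}
\leavevmode
\begin{enumerate}
\item[(a)] Every broom is in $\mathcal{L}$.
\item[(b)] If $X \in \mathcal{L}$ contains an infinite chain, then for some $\ell$ the nodes of $X$ of length $\ge \ell$ form a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a_0 \prec \dots \prec a_n$ be as above, with $a_i \in p_{t_i}$. By Lemma~\ref{lem:broom}, $t_i \subseteq t_{i+1}$. If $t_i = t_{i+1}$, then by (B3) every $b \in X$ with $|a_i| \le |b| \le |a_{i+1}|$ lies in the chain $p_{t_i}$, so the pair is not interrupted. Thus $t_i \subsetneq t_{i+1}$, and $w_i := v_{t_i}$ works by Lemma~\ref{lem:broom}(a).

(b) Let $C \subseteq X$ be an infinite chain, with union $x \in \alpha^\omega$. Suppose that $X$ has arbitrarily long nodes which are not initial segments of $x$. Then we can choose $a_0 \prec a_1 \prec \dotsb$ in $C$ with every consecutive pair interrupted. For each $n$ there is a sequence $(w_0, \dots, w_{n-1})$ as in the definition of $\mathcal{L}$, and there are only finitely many candidates for each $w_i$. K\H{o}nig's lemma gives an infinite decreasing sequence of ordinals, which is absurd.
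\end{proof}

\begin{theorem}
\label{thm:difference}
The set
\[
M_\alpha := \{X \subseteq T \mid X \notin \mathcal{L} \text{ or $X$ contains an infinite chain}\}
\]
is monotone, is the intersection of an $F_\sigma$ set and a $G_\delta$ set, and has positive rank at least $\alpha$.
\end{theorem}
\begin{proof}
Monotonicity is clear. Let $O$ be the complement of $\mathcal{L}$, an open set. Let $F$ be the $F_\sigma$ set of those $X$ whose nodes of length $\ge \ell$ form a chain for some $\ell$. Let $G$ be the $G_\delta$ set of those $X$ which have arbitrarily long nodes. Every member of $F \cap G$ contains an infinite chain, so Lemma~\ref{lem:interrupt}(b) gives
\[
M_\alpha = O \cup (F \cap G) = (O \cup F) \cap (O \cup G).
\]
By Lemmas~\ref{lem:interrupt}(a) and~\ref{lem:broom}(c), $M_\alpha$ contains no broom. Now apply Corollary~\ref{cor:broom}.
\end{proof}

\begin{remark}
The operation $P \mapsto \{X \mid T \setminus X \notin P\}$ preserves monotonicity and exchanges $\Sigma^+_\xi$ with $\Pi^+_\xi$. Applied to $M_\alpha$, it gives a monotone set of the same positive rank which is the \emph{union} of an $F_\sigma$ set and a $G_\delta$ set.
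\end{remark}

\section{Ideals}
\label{sec:ideals}

In Section~\ref{sec:farah} we identify the Farah ideals with a level of the positive hierarchy. In Section~\ref{sec:split} we construct the main examples. The last two subsections make them tall and draw the consequences for universality.

\subsection{Farah ideals}
\label{sec:farah}

\begin{proposition}
\label{prop:farah}
For an ideal $\I$ on $\omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\I$ is Farah;
\item[(ii)] $\I$ is weakly Farah;
\item[(iii)] $\Pow(\omega) \setminus \I \in \Sigma^+_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\implies$(ii) is clear. By Lemma~\ref{lem:basic}(c), the hereditary $F_\sigma$ sets are exactly the complements of the $\Pi^+_2$ sets, which gives (ii)$\iff$(iii).

(ii)$\implies$(i): Write $\I = \bigcap_n F_n$ and $F_n = \bigcup_k K_{n,k}$, where the $K_{n,k}$ are hereditary, compact, and increasing in $k$. For $n < \omega$ and finite $t \subseteq \omega$, put
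\[
L_{n,t} := \{\emptyset\} \cup \{A \ne \emptyset \mid t \cup A \in K_{n, \min A}\}.
\]
This set is hereditary, since the $K_{n,k}$ increase. It is closed, since $\min$ is locally constant on nonempty sets. We claim that
\[
\I = \{A \mid \forall n, t\ \exists m\, (A \setminus m \in L_{n,t})\}.
\]
If $A \in \I$, then $t \cup A \in \I$, so $t \cup A \in K_{n,k}$ for some $k$, whence $A \setminus k \in L_{n,t}$.

Conversely, let $A$ belong to the right-hand side. Then for all $n, t$ we have $t \cup (A \setminus m) \in F_n$ for all large $m$; if $A \setminus m$ is empty, this holds because $t \in \I$. Consider a nonempty basic open set $\{C \subseteq A \mid C \cap \ell = t\}$ of $\Pow(A)$. For large $m \ge \ell$, its nonempty open subset $\{C \subseteq A \mid C \cap m = t\}$ is contained in $F_n$. So each $F_n \cap \Pow(A)$ has dense interior in $\Pow(A)$, and $\I \cap \Pow(A)$ is comeager there. Since $C \mapsto A \setminus C$ is a homeomorphism of $\Pow(A)$, some $C \subseteq A$ has both $C \in \I$ and $A \setminus C \in \I$. Thus $A \in \I$.
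\end{proof}

\begin{remark}
There are variants of the notion of determination by closed approximations in which $A \setminus m$ is only required to be a union of $d$ members of $K_n$. The unions of $d$ members of a hereditary compact set again form a hereditary compact set. So all such ideals are weakly Farah, and the examples below refute these variants as well.
\end{remark}

\subsection{Splitting nodes}
\label{sec:split}

The family $\mathcal{L}$ of Section~\ref{sec:diff} behaves badly under unions, since two infinite chains can interrupt each other forever. We therefore control the nodes at which a set branches instead.

For $X \subseteq T$, let $\down X$ be the set of initial segments of nodes of $X$. The set of \defn{splitting nodes} of $X$ is
\[
\Spl(X) := \{a \sqcap b \mid a, b \in X \text{ incomparable}\}.
\]
Equivalently, $v \in \Spl(X)$ iff at least two immediate successors of $v$ lie in $\down X$. Call a chain \defn{descending} if $h(a) > h(b)$ for all $a \prec b$ in it. For $r \ge 1$, put
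\[
\K_r := \{X \subseteq T \mid \text{every finite chain in $\Spl(X)$ is a union of $r$ descending chains}\},
\]
where the descending chains may be empty.

\begin{lemma}
\label{lem:split}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\K_r$ is closed and hereditary, and $\K_1$ contains all singletons and all brooms.
\item[(b)] If $X \in \K_r$ and $Y \in \K_s$, then $X \cup Y \in \K_{r+s+1}$.
\item[(c)] If $X \in \K_r$ contains an infinite chain, then $X_u$ is an infinite chain for some $u \in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operation $\Spl$ preserves inclusion, and each finite subset of $\Spl(X)$ is contained in $\Spl(F)$ for some finite $F \subseteq X$. So $X \in \K_r$ iff all finite subsets of $X$ are in $\K_r$. This shows that $\K_r$ is closed and hereditary. A singleton has no splitting nodes. By Lemma~\ref{lem:broom}, the splitting nodes of a broom are among the $v_t$, and every chain of such nodes is descending.

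(b) Suppose $v \in \Spl(X \cup Y)$ is in neither $\Spl(X)$ nor $\Spl(Y)$. Then $v$ has exactly one immediate successor in $\down X$ and exactly one in $\down Y$, and these are different. So $v$ is a maximal node of $\down X \cap \down Y$. A chain contains at most one such node. Hence a finite chain in $\Spl(X \cup Y)$ is the union of a chain in $\Spl(X)$, a chain in $\Spl(Y)$, and at most one further node.

(c) First, $\Spl(X)$ contains no infinite chain. Indeed, every infinite sequence of ordinals has an infinite nondecreasing subsequence, and a chain of $r+1$ nodes with nondecreasing labels is not a union of $r$ descending chains.

Now let $C \subseteq X$ be an infinite chain, with union $x \in \alpha^\omega$. Only finitely many initial segments of $x$ are in $\Spl(X)$; let $u$ be an initial segment of $x$ longer than all of them. Suppose some $a \in X_u$ is not an initial segment of $x$. Then for $c \in C$ with $|c| \ge |a|$, the node $a \sqcap c \in \Spl(X)$ is an initial segment of $x$ extending $u$, a contradiction. So $X_u$ is a chain, and it contains all but finitely many nodes of $C$.
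\end{proof}

By (a) and (b), $\J_\alpha := \bigcup_r \K_r$ is an $F_\sigma$ family which is hereditary, is closed under finite unions, and contains the finite sets. By (c), $T \notin \J_\alpha$. So $\J_\alpha$ is an $F_\sigma$ ideal. Put
\[
\I_\alpha := \{X \in \J_\alpha \mid X \text{ contains no infinite chain}\}.
\]

\begin{theorem}
\label{thm:ideal}
$\I_\alpha$ is an $F_{\sigma\delta}$ ideal whose complement does not have depth $\le \beta$ for any $\beta < \alpha$. Thus $\I_\alpha$ is not weakly Farah, and has positive rank at least $\alpha$.
\end{theorem}
\begin{proof}
The sets containing no infinite chain form an ideal, by the pigeonhole principle. So $\I_\alpha$ is an intersection of two ideals. By Lemma~\ref{lem:split}(c),
\begin{equation}
\label{eq:ideal}
\I_\alpha = \J_\alpha \cap \bigcap_{u \in T} \{X \mid X_u \text{ is finite or contains two incomparable nodes}\}.
\end{equation}
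Each set in the last intersection is the union of an $F_\sigma$ set and an open set. Hence $\I_\alpha$ is $F_{\sigma\delta}$.

No infinite chain is in $\I_\alpha$. Every broom is in $\I_\alpha$, by Lemmas~\ref{lem:split}(a) and~\ref{lem:broom}(c). So Corollary~\ref{cor:broom} applies to the complement of $\I_\alpha$, and Proposition~\ref{prop:farah} shows that $\I_\alpha$ is not weakly Farah.
\end{proof}

\begin{remark}
The sets intersected in \eqref{eq:ideal} are not hereditary: deleting nodes can turn $X_u$ into an infinite chain. Only the whole intersection is hereditary, because an infinite chain which is hidden from the test at $u$ is caught by the test at some longer node.
\end{remark}

For Farah's question alone, the labels can be dropped.

\begin{example}
Let $\I$ consist of those $X \subseteq \omega^{<\omega}$ for which there is $k$ such that, for every $u$ of length $k$, the set $X_u$ is finite and has no antichain of size greater than $k$. If $k, k'$ witness this for $X, X'$, then $k + k'$ does so for $X \cup X'$. It follows that $\I$ is an ideal, and clearly no member of $\I$ contains an infinite chain.

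Let $\J$ be the $F_\sigma$ set defined in the same way but without the word ``finite''. By Ramsey's theorem, a set with no infinite chain and no infinite antichain is finite. Hence
\[
\I = \J \cap \bigcap_{u, k} \{X \mid X_u \text{ is finite or has an antichain of size greater than } k\},
\]
so $\I$ is $F_{\sigma\delta}$. Every broom of height $1$ is in $\I$, with witness $k = |v_\emptyset| + 1$. By Theorem~\ref{thm:broom} and Lemma~\ref{lem:depth}, the complement of $\I$ is not in $\Sigma^+_3$. So $\I$ is not weakly Farah, although its definition shows that its complement is in $\Pi^+_4$.
\end{example}

\subsection{Tall ideals}

The ideals $\I_\alpha$ are not tall, since an infinite chain has no infinite subset in $\I_\alpha$. A standard density construction repairs this.

\begin{proposition}
For every $F_{\sigma\delta}$ ideal $\I$ on $\omega$, there are a tall $F_{\sigma\delta}$ ideal $\I'$ and an order-preserving continuous $f : \Pow(\omega) \to \Pow(\omega)$ with $\I = f^{-1}(\I')$.
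\end{proposition}
\begin{proof}
Partition $\omega$ into sets $I_n$ with $|I_n| = n+1$. For $X \subseteq \omega$ and $j \ge 1$, put
\[
X^{(j)} := \{n \mid |X \cap I_n| \ge |I_n|/j\}, \qquad
\I' := \{X \mid \forall j\, (X^{(j)} \in \I)\}.
\]
The maps $X \mapsto X^{(j)}$ are continuous and order-preserving, so $\I'$ is hereditary and $F_{\sigma\delta}$. It is closed under unions, since $(X \cup Y)^{(j)} \subseteq X^{(2j)} \cup Y^{(2j)}$. It contains the finite sets, and does not contain $\omega$.

Every infinite set has an infinite subset $X$ meeting each $I_n$ at most once. Then each $X^{(j)}$ is finite, so $X \in \I'$. Thus $\I'$ is tall. Finally, let $f(Y) := \bigcup_{n \in Y} I_n$. Then $f(Y)^{(j)} = Y$ for all $j$, so $\I = f^{-1}(\I')$.
\end{proof}

By Lemma~\ref{lem:basic}(b), the complement of $\I$ lies in every class $\Sigma^+_\xi$ or $\Pi^+_\xi$ which contains the complement of $\I'$. Taking $\I = \I_\alpha$ completes the proof of Theorem~\ref{thm:intro-main}:

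\begin{corollary}
\label{cor:tall}
For every $\alpha < \omega_1$ there is a tall $F_{\sigma\delta}$ ideal which is not weakly Farah and has positive rank at least $\alpha$.
\qed
\end{corollary}

\subsection{Universality}

\begin{corollary}
\label{cor:universal}
Both parts of Theorem~\ref{thm:intro-universal} hold, even with ``$F_{\sigma\delta}$ ideal'' replaced by ``tall $F_{\sigma\delta}$ ideal''.
\end{corollary}
\begin{proof}
(a) The sections would have bounded positive rank by Corollary~\ref{cor:family}, contrary to Corollary~\ref{cor:tall}.

(b) A Borel ideal $\mathcal{U}$ has a countable positive rank by Theorem~\ref{thm:dyck}. By Lemma~\ref{lem:basic}(b), this bounds the positive ranks of its preimages under order-preserving continuous maps, again contrary to Corollary~\ref{cor:tall}. An isomorphic copy of a restriction of $\mathcal{U}$ is its preimage under $X \mapsto g[X]$, for an injection $g : \omega \to \omega$. A Rudin--Keisler reduct of $\mathcal{U}$ is its preimage under $X \mapsto g^{-1}[X]$, for a function $g : \omega \to \omega$. Both maps are order-preserving and continuous.
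\end{proof}

\section{Locales}
\label{sec:loc}In this section we remove the countability restrictions. For sets of points, there would be nothing to prove or refute: every monotone subset of $\Pow(D)$ is a union of monotone closed sets, if arbitrary unions are allowed. In the localic setting of \cite{Chen}, the hierarchy remains meaningful.

\subsection{Terms and forcing}

Let $D$ be any set. The \defn{$\infty$-Borel sets} of the locale $\mathbb{S}^D$ are the elements of the free complete Boolean algebra on generators $[d]$, for $d \in D$. This algebra may be a proper class. Its elements are represented by \defn{terms}, built from the generators using $\neg$ and set-indexed $\bigvee$ and $\bigwedge$.

The \defn{open} sets are the joins of finite meets of generators. The class $\infty\Sigma^0_2$ consists of the joins of differences of open sets, and $\infty\Sigma^0_3$ of the joins of differences of $\infty\Sigma^0_2$ sets. An $\infty$-Borel set is \defn{positive} if it is represented by a term without $\neg$. A \defn{positive term of depth $0$} is a join of finite meets of generators. For $\beta > 0$, a \defn{positive term of depth $\le \beta$} is a join of meets of positive terms of depth less than $\beta$, with arbitrary index sets.

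In any forcing extension, a term $\tau$ defines a subset of the $\Pow(D)$ of that extension, by reading $[d]$ as $\{X \mid d \in X\}$. The following fact is folklore.

\begin{lemma}
\label{lem:absolute}
For terms $\sigma, \tau$, we have $\sigma \le \tau$ in the free complete Boolean algebra iff, in every forcing extension, the set defined by $\sigma$ is contained in the set defined by $\tau$.
\end{lemma}
\begin{proof}
Let $B$ be a complete Boolean algebra, and $\dot X$ a $B$-name for a subset of $D$. Send each generator $[d]$ to the Boolean value of ``$d \in \dot X$''. By induction on terms, the resulting complete homomorphism sends $\tau$ to the Boolean value of ``$\dot X$ is in the set defined by $\tau$''. This gives the forward implication.

Conversely, suppose $\sigma \not\le \tau$. Take a regular $\kappa$ larger than all index sets in $\sigma$ and $\tau$. Then $\sigma \wedge \neg \tau$ is nonzero in the free $\kappa$-complete Boolean algebra on $D$, since that algebra maps to the free complete one. It remains nonzero in the completion $B$ of that algebra, as passing to the completion preserves existing joins and meets. If $G \subseteq B$ is generic and contains $\sigma \wedge \neg \tau$, then $\{d \mid [d] \in G\}$ is in the set defined by $\sigma$ but not in the set defined by $\tau$.
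\end{proof}

We also need Chen's theorem that the positive $\infty$-Borel sets are those which are upward closed in the specialization order \cite[\S3.7]{Chen}. For $\mathbb{S}^D$, it says that $\tau$ represents a positive set iff
\begin{equation}
\label{eq:upper}
\tau(x) \wedge \bigwedge_{d \in D} (\neg x_d \vee y_d) \le \tau(y)
\end{equation}
holds in the free complete Boolean algebra on two copies $(x_d)_d, (y_d)_d$ of the generators. By Lemma~\ref{lem:absolute}, \eqref{eq:upper} holds iff $\tau$ defines a monotone set in every forcing extension.

\subsection{The positive $\infty$-Borel hierarchy}

Now let $\alpha$ be any infinite ordinal, and $T := \alpha^{<\omega}$. The definitions of $\K_r$ and $\I_\alpha$, and the proof of \eqref{eq:ideal}, did not use the countability of $\alpha$. Define open sets of $\mathbb{S}^T$ by
\begin{align*}
U_r &:= \bigvee \Big\{ \bigwedge_{a \in F} [a] \Bigm| F \subseteq T \text{ finite},\ F \notin \K_r \Big\}, \\
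V_u &:= \bigvee \{[a] \wedge [b] \mid a, b \succeq u \text{ incomparable}\}, \\
W_{u,\ell} &:= \bigvee \{[a] \mid a \succeq u,\ |a| \ge \ell\},
\end{align*}
and put
\[
\tau_\alpha := \bigwedge_{r \ge 1} U_r \ \vee\ \bigvee_{u \in T} \Big( \neg V_u \wedge \bigwedge_{\ell < \omega} W_{u,\ell} \Big).
\]

\begin{theorem}
\label{thm:locale}
The term $\tau_\alpha$ represents a positive $\infty$-Borel set of class $\infty\Sigma^0_3$. This set is not represented by any positive term of depth less than $\alpha$.
\end{theorem}
\begin{proof}
A meet of open sets and complements of open sets is the complement of an $\infty\Sigma^0_2$ set. So $\tau_\alpha$, being a join of such meets, is in $\infty\Sigma^0_3$.

The index sets in $\tau_\alpha$ are unchanged by forcing. By \eqref{eq:ideal}, in every forcing extension $\tau_\alpha$ defines the complement of $\I_\alpha$ as computed there. This set is monotone, so $\tau_\alpha$ satisfies \eqref{eq:upper} and represents a positive set.

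Suppose that $\tau_\alpha = \sigma$ for a positive term $\sigma$ of depth $\le \beta$, where $\beta < \alpha$. Collapse a sufficiently large cardinal to $\omega$, so that $\alpha$ and all index sets in $\sigma$ become countable. In the extension, $\sigma$ defines a subset of $\Pow(T)$ of depth $\le \beta$ in the sense of Section~\ref{sec:classes}. By Lemma~\ref{lem:absolute}, this subset is the complement of $\I_\alpha$. This contradicts Theorem~\ref{thm:ideal}, applied in the extension.
\end{proof}

\end{document}
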